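\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A sum-of-squares proof of the global rigidity\\ of sphere packings on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu proved that a Euclidean or hyperbolic sphere packing metric on a closed
triangulated 3-manifold is determined by its combinatorial scalar curvature,
up to scaling in the Euclidean case. We give a short proof of this theorem,
and of its extension to $\alpha$-curvatures, from elementary trigonometry.
We express the solid angles of a tetrahedron through the arguments of four
complex numbers, and write their variation, paired with the variation of the
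radii, as minus a sum of six squares. Both geometries are treated together,
and no local rigidity theorem is assumed.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected triangulated 3-manifold with vertex set $V$.
A Euclidean (hyperbolic) \emph{sphere packing metric} is a map
$r\colon V\to(0,\infty)$ such that the edge lengths $r_v+r_w$ make every
tetrahedron a nondegenerate Euclidean (hyperbolic) tetrahedron. Its
\emph{combinatorial scalar curvature} \cite{CR} is
\[
K_v(r)=4\pi-\sum_{\tau\ni v}\omega_v^\tau(r),
\]
where $\omega_v^\tau$ is the solid angle of the tetrahedron $\tau$ at $v$.
For $\alpha\in\R$, its \emph{$\alpha$-curvature} \cite{GX,Xu} is
$K_v(r)/s(r_v)^\alpha$, where $s(x)=x$ in the Euclidean case and
$s(x)=\tanh(x/2)$ in the hyperbolic case.

\begin{theorem}[Xu \cite{Xu}]\label{main}
Let $r,r'$ be sphere packing metrics with the same $\alpha$-curvature
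$\overline R\colon V\to\R$, and suppose that $\alpha\overline R\le0$.
\begin{enumerate}
\item In the Euclidean case, $r'=cr$ for some $c>0$. If
$\alpha\overline R\not\equiv0$, then $r'=r$.
\item In the hyperbolic case, $r'=r$.
\end{enumerate}
In particular, taking $\alpha=0$, the curvature $K$ determines the metric, up
to scaling in the Euclidean case.
\end{theorem}

The last assertion was conjectured by Cooper and Rivin \cite{CR}.

\paragraph{Previous proofs.}
The known proofs have a local part and a global part.

The local part says that, for one tetrahedron, the matrix
$\partial\omega/\partial r$ is negative definite, apart from Euclidean
scaling. By Schl\"afli's formula this matrix is the Hessian of a functional.
The statement is due to Cooper and Rivin. Their proof contained an error,
which Rivin addressed in \cite{Ri} by a rank and continuity argument.
Glickenstein \cite{G1,G2} treated the Euclidean case by computing the matrix
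explicitly; see also \cite{DG,HX}. A complete hyperbolic proof, valid for more
general packings, was given recently by He, Xu and Zheng \cite{HXZ}. It uses
the connectedness of the space of tetrahedra, a variational formula for
dihedral angles, and a further identity for their variations.

For the global part, Xu \cite{Xu} takes the local part as known. He determines
the four components of the set of degenerate radii and their boundaries, and
shows that the solid angles extend continuously by constants. He then applies
Luo's theorem \cite{Luo}, which develops an idea of Bobenko, Pinkall and
Springborn \cite{BPS}, to extend the functional to a $C^1$ concave function on
$\R_{>0}^4$. Ge, Jiang and Shen \cite{GJS} and Ge and Hua \cite{GH} follow the
same route; \cite{GH} has a shorter description of the degenerate set and
proves the hyperbolic boundary limits in detail. He, Hu and Lei \cite{HHL}
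recently found a nonvariational proof of rigidity for a single tetrahedron.
For manifolds they too use an extended functional.

\paragraph{What is new.}
The theorem is Xu's; the contribution here is the proof. Its main new
ingredient is the identity \eqref{sos}, which proves the whole local part at
once in both geometries. It is derived from a formula \eqref{omega} for the
solid angles that is visibly continuous for \emph{all} positive radii. The
global part then reduces to the monotonicity of a function of one variable.

We keep the idea of extension by constants from \cite{BPS,Luo,Xu}, but it is
built into the formula. We need no description of the degenerate set, no
boundary limits of angles, no connectedness of the space of tetrahedra, no
functional, no Schl\"afli formula and no extension theorem. The only geometric
facts used are the half-angle formula for a triangle, the spherical law of
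cosines, and the area formula for a spherical triangle.

Lemma~\ref{angles} has antecedents. Formula \eqref{cosbeta} appears in another
notation in \cite{GH}. Formula \eqref{beta} is an explicit form of the fact
that the three sums of opposite dihedral angles are equal. That fact is proved
in \cite{HHL}, where the Euclidean case is credited to Katsuura, and in that
case \eqref{beta} can also be read off from the dual cells in \cite{G1}. The
use of a complex root of a quadratic is in the spirit of the volume formula of
Murakami and Yano \cite{MY}. We use none of these results.

\section{A formula for the solid angles}

Put
\[
(S(x),C(x),\eps)=
\begin{cases}
(x,\,1,\,0)&\text{in the Euclidean case},\\
(\sinh x,\,\cosh x,\,1)&\text{in the hyperbolic case},
\end{cases}
\]
and let $k=C/S$. For $x,y>0$ we have $k(x)>\eps$ and
\begin{equation}\label{basic}
S'=kS,\qquad -k'=k^2-\eps=S^{-2},\qquad
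S(x+y)=S(x)S(y)\bigl(k(x)+k(y)\bigr).
\end{equation}
For an arbitrary $r=(r_1,\dots,r_4)\in\R_{>0}^4$, write $k_j=k(r_j)$ and define
\[
p=\frac12\sum_{j=1}^4k_j,\qquad
q=\sum_{1\le j<l\le4}k_jk_l+\eps-p^2,\qquad
\zeta=p+\ii\sqrt{\max(q,0)},\qquad z_j=\zeta-k_j .
\]
(The number $4q$ is the usual Descartes quadratic.) Let $h_j=p-k_j$ and
$D_j=h_j^2+q$. Expanding gives
\begin{equation}\label{D}
D_4=k_1k_2+k_1k_3+k_2k_3+\eps>0,
\end{equation}
and symmetrically for $D_1,D_2,D_3$. Thus $|z_j|^2\ge D_j>0$ and
$\Im z_j\ge0$. Consequently the functions
\begin{equation}\label{omega}
\theta_j=\arg z_j\in[0,\pi],\qquad
\omega_j=2\pi+2\theta_j-2(\theta_1+\theta_2+\theta_3+\theta_4)
\qquad(1\le j\le4)
\end{equation}
are continuous on all of $\R_{>0}^4$. They are smooth where $q>0$. They are
locally constant where $q<0$, because there the $z_j$ are real and nonzero.

\begin{lemma}\label{angles}
If the numbers $r_j+r_l$ are the edge lengths of a nondegenerate tetrahedron,
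then $q>0$, and $\omega_j$ is its solid angle at the vertex $j$.
\end{lemma}

\begin{proof}
Put $E=k_1^2-\eps$ and $a_j=k_1+k_j$. Let $\gamma_{jl}$ be the angle between
the edges $1j$ and $1l$. The half-angle formula and \eqref{basic} give
\[
\sin^2\frac{\gamma_{jl}}2=\frac{S(r_j)S(r_l)}{S(r_1+r_j)S(r_1+r_l)}
=\frac{E}{a_ja_l},
\]
and hence
\[
\cos\gamma_{jl}=1-\frac{2E}{a_ja_l},\qquad
\sin\gamma_{jl}=\frac{2\sqrt{E(a_ja_l-E)}}{a_ja_l}.
\]
By \eqref{D}, $a_2a_3-E=D_4$ and $a_2a_4-E=D_3$. Also $a_2=h_3+h_4$. By the
spherical law of cosines, the dihedral angle $\beta_{12}\in(0,\pi)$ at the
edge $12$ satisfies
\begin{equation}\label{cosbeta}
\cos\beta_{12}
=\frac{\cos\gamma_{34}-\cos\gamma_{23}\cos\gamma_{24}}
      {\sin\gamma_{23}\sin\gamma_{24}}
=\frac{D_3+D_4-a_2^2}{2\sqrt{D_3D_4}}
=\frac{q-h_3h_4}{\sqrt{D_3D_4}}.
\end{equation}
It follows that $\sin^2\beta_{12}=qa_2^2/(D_3D_4)$, so $q>0$. Therefore
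\[
z_3z_4=h_3h_4-q+\ii a_2\sqrt q=\sqrt{D_3D_4}\;e^{\ii(\pi-\beta_{12})}.
\]
Since $0<\theta_3+\theta_4<2\pi$, this means
\begin{equation}\label{beta}
\beta_{12}=\pi-\theta_3-\theta_4 .
\end{equation}
The same holds for every permutation of the indices. So the solid angle at
vertex $1$ is
$\beta_{12}+\beta_{13}+\beta_{14}-\pi
=2\pi-2(\theta_2+\theta_3+\theta_4)=\omega_1$,
and likewise at the other vertices.
\end{proof}

\section{The sum of squares}

We add three points to $k_1,\dots,k_4$. Put
\[
r_0=r_1+r_2+r_3+r_4,\qquad k_0=k(r_0),\qquad k_5=\eps,\qquad k_6=-\eps .
\]
As $k$ is strictly decreasing, $k_6\le k_5<k_0<\min(k_1,\dots,k_4)$. Where
$q>0$, we use the notation $z_j=\zeta-k_j$ and $\theta_j=\arg z_j\in(0,\pi)$
for all $0\le j\le6$.

Next we choose weights that make $k_0$ the barycenter of the other six points.
For a function $f$, write $[f]=f(r_0)-\sum_{j=1}^4f(r_j)$. If $f$ is strictly
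convex and $f(0)=0$, then $f(r_j)<(r_j/r_0)f(r_0)$ for $1\le j\le 4$, and so
$[f]>0$. Define
\[
m_0=-S(r_0)^2,\qquad m_j=S(r_j)^2\quad(1\le j\le4),
\]
\[
(m_5,m_6)=
\begin{cases}
\bigl(\tfrac12[x^2],\ \tfrac12[x^2]\bigr)&\text{if }\eps=0,\\[2pt]
\bigl(\tfrac14[e^{2x}-1],\ \tfrac14[e^{-2x}-1]\bigr)&\text{if }\eps=1.
\end{cases}
\]
Then $m_1,\dots,m_6>0$. In both cases $m_5+m_6=[S^2]$ and
$\eps(m_5-m_6)=[SC]$, that is,
\begin{equation}\label{bary}
\sum_{j=0}^6m_j=0,\qquad \sum_{j=0}^6m_jk_j=0 .
\end{equation}

\begin{lemma}\label{local}
Suppose $q(r)>0$, and let a dot denote the derivative at $r$ in a direction
$\dot r\in\R^4$. Then
\begin{equation}\label{sos}
\boxed{\ \sum_{j=1}^4\dot r_j\,\dot\omega_j
=-\frac2{\sqrt q}\sum_{j=1}^6m_j\,
\bigl|\dot\theta_jz_j-\dot\theta_0z_0\bigr|^2 .\ }
\end{equation}
In particular the left side is nonpositive. It vanishes only if
$\dot r\in\R r$ in the Euclidean case, and only if $\dot r=0$ in the
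hyperbolic case.
\end{lemma}

\begin{proof}
Sums without limits run over $0\le j\le6$. By \eqref{basic},
\begin{equation}\label{kdot}
m_0\dot k_0=\dot r_0,\qquad m_j\dot k_j=-\dot r_j\ \ (1\le j\le4),\qquad
\dot k_5=\dot k_6=0 .
\end{equation}

\emph{Step 1: a product formula.} We have the polynomial identity
\[
\prod_{j=1}^4\bigl(C(r_j)-S(r_j)X\bigr)-\bigl(C(r_0)-S(r_0)X\bigr)
=(X^2-\eps)\bigl((X-p)^2+q\bigr)\prod_{j=1}^4S(r_j).
\]
Indeed, since $r_0=r_1+\dots+r_4$, the left side vanishes at $X=\pm1$ if
$\eps=1$, and to second order at $X=0$ if $\eps=0$. So it is divisible by
$X^2-\eps$, and the coefficients of $X^4,X^3,X^2$ give the quotient.

At $X=\zeta$ the identity reads $\prod_{j=1}^4S(r_j)z_j=-S(r_0)z_0$. Put
$u_j=\dot z_j/z_j$, so that $\Im u_j=\dot\theta_j$. Logarithmic
differentiation gives
\begin{equation}\label{log}
\sum_{j=1}^4(u_j+k_j\dot r_j)=u_0+k_0\dot r_0 .
\end{equation}
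The imaginary part is $\dot\theta_1+\dots+\dot\theta_4=\dot\theta_0$. Hence
$\dot\omega_j=2(\dot\theta_j-\dot\theta_0)$, and \eqref{kdot} yields
\begin{equation}\label{pair}
\sum_{j=1}^4\dot r_j\dot\omega_j=-2\sum m_j\dot k_j\dot\theta_j .
\end{equation}

\emph{Step 2: the numbers $Z_j=\dot\theta_jz_j$ satisfy $\sum m_jZ_j=0$.}
The quantity $m_j(k_j^2-\eps)$ equals $-1$ for $j=0$, equals $1$ for
$1\le j\le4$, and equals $0$ for $j=5,6$. So \eqref{kdot} and \eqref{log} give
\[
\sum m_j\dot k_j=0,\qquad
\sum m_j\bigl((k_j^2-\eps)u_j-k_j\dot k_j\bigr)=0 .
\]
Substitute $\dot k_j=\dot\zeta-(\zeta-k_j)u_j$. The terms containing
$\dot\zeta$ drop out by \eqref{bary}. With $A=\sum m_ju_j$ and
$B=\sum m_jk_ju_j$, the two equations become
\[
B=\zeta A,\qquad \zeta B=\eps A .
\]
As $\zeta$ is not real, $\zeta^2\ne\eps$, so $A=B=0$. Therefore
$\sum m_jZ_j=\zeta\Im A-\Im B=0$.

\emph{Step 3: the identity.} Since $\dot z_j=\dot\zeta-\dot k_j$ and
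$\Im z_j=\sqrt q$,
\begin{equation}\label{thetadot}
|z_j|^2\dot\theta_j=\Im(\bar z_j\dot z_j)
=\Im(\bar z_j\dot\zeta)+\sqrt q\,\dot k_j .
\end{equation}
Multiply by $m_j\dot\theta_j$ and sum. The term containing $\dot\zeta$ is
$\Im\bigl(\dot\zeta\sum m_j\overline{Z_j}\bigr)=0$. Hence
\[
\sqrt q\sum m_j\dot k_j\dot\theta_j=\sum m_j|Z_j|^2=\sum m_j|Z_j-Z_0|^2 ,
\]
where the last equality uses $\sum m_j=0$ and $\sum m_jZ_j=0$. The term $j=0$
of the last sum vanishes, so \eqref{pair} gives \eqref{sos}.

\emph{Step 4: equality.} If \eqref{sos} vanishes, then
$\dot\theta_jz_j=\dot\theta_0z_0$ for $1\le j\le6$. The numbers $z_j$ and
$z_0$ are distinct and have the same nonzero imaginary part, so they are
linearly independent over $\R$. Thus $\dot\theta_0=\dots=\dot\theta_6=0$. By
\eqref{thetadot} there are then real $a,b$ with $\dot k_j=a+bk_j$ for all $j$.
Taking $j=5,6$ gives $a=b\eps=0$. If $\eps=1$, this forces $\dot r=0$. If
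$\eps=0$, it gives $\dot k_j=bk_j$, that is, $\dot r=-br$.
\end{proof}

\section{Proof of the theorem}

\begin{lemma}\label{global}
Let $r,r'\in\R_{>0}^4$ with $q(r)>0$. Then
\[
\sum_{j=1}^4(r_j'-r_j)\bigl(\omega_j(r')-\omega_j(r)\bigr)\le0 .
\]
Equality implies $r'\in\R r$ in the Euclidean case and $r'=r$ in the
hyperbolic case.
\end{lemma}

\begin{proof}
For $0\le t\le1$ put $r(t)=r+t(r'-r)$ and
$g(t)=\sum_{j=1}^4(r_j'-r_j)\,\omega_j(r(t))$. The function $q(r(t))$ is real
analytic on a neighborhood of $[0,1]$ and positive at $0$. So its zeros cut
$[0,1]$ into finitely many intervals. On those where $q>0$ we have $g'\le0$ by
Lemma~\ref{local}. On those where $q<0$, $g$ is constant. Since $g$ is
continuous, it is nonincreasing, and $g(1)-g(0)\le0$ is the asserted
inequality. If equality holds, then $g$ is constant. So $g'(0)=0$, and the
equality case of Lemma~\ref{local} applies to $\dot r=r'-r$.
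\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the definition of $K$,
\[
\sum_{v\in V}(r_v'-r_v)\bigl(K_v(r')-K_v(r)\bigr)
=-\sum_\tau\sum_{v\in\tau}(r_v'-r_v)
\bigl(\omega_v^\tau(r')-\omega_v^\tau(r)\bigr).
\]
We have $K_v(r)=\overline R_v\,s(r_v)^\alpha$ and
$K_v(r')=\overline R_v\,s(r_v')^\alpha$. The function
$x\mapsto\overline R_v\,s(x)^\alpha$ is nonincreasing, because $s$ is positive
and increasing and $\alpha\overline R_v\le0$. So the left side is nonpositive.
By Lemmas~\ref{angles} and~\ref{global}, each tetrahedron contributes a
nonnegative amount to the right side. Hence equality holds in
Lemma~\ref{global} for every tetrahedron.

In the hyperbolic case this gives $r'=r$. In the Euclidean case $r_v'/r_v$ is
constant on the vertices of each tetrahedron, so $r'=cr$ because $M$ is
connected. Scaling preserves Euclidean angles, so $K(r')=K(r)$, and therefore
$\overline R_v(c^\alpha-1)=0$ for all $v$. If $\alpha\overline R_v\ne0$ for
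some $v$, then $c=1$.
\end{proof}

\end{document}
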